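\documentclass[12pt]{amsart}

\usepackage{amsmath,amssymb,amsthm,mathtools}

\def\Z{{\mathbb{Z}}}
\def\Q{{\mathbb{Q}}}
\def\R{{\mathbb{R}}}
\def\PP{{\mathbb{P}}}
\def\B{{\mathbf{B}}}
\def\m{{\mathfrak{m}}}
\def\fA{{\mathfrak{A}}}
\def\fB{{\mathfrak{B}}}
\def\fC{{\mathfrak{C}}}
\def\fY{{\mathfrak{Y}}}
\def\fZ{{\mathfrak{Z}}}
\def\sO{{\mathcal{O}}}
\def\sI{{\mathcal{I}}}
\def\D{{\Delta}}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Spf}{Spf}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\mult}{mult}
\DeclareMathOperator{\Div}{div}
\DeclareMathOperator{\Bs}{Bs}
\DeclareMathOperator{\Sing}{Sing}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{ques}[thm]{Question}
\newtheorem*{mainthm}{Main Theorem}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
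\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newtheorem{setup}[thm]{Set up}
\newtheorem*{cl}{Claim}
\numberwithin{equation}{section}

\title{Instability of base loci of divisors with small multiplicity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $D$ be a big divisor and $A$ be an ample divisor on a smooth complex projective variety. By work of Nakamaye and of Ein--Lazarsfeld--Musta\c{t}\u{a}--Nakamaye--Popa, the asymptotic multiplicity of $D-tA$ along the augmented base locus of $D$ grows at least linearly in $t$. We show that this estimate fails on normal threefolds in every positive characteristic: the growth can be slower than any prescribed power of $t$. As an application, we find divisors with arbitrarily small multiplicity along a curve which cannot be moved off that curve by adding a fixed ample divisor. Thus Sato's stability theorem for test ideals, which holds on all normal varieties, has no analogue for base loci in that generality.
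\end{abstract}

\maketitle

\section{Introduction}

Let $X$ be a normal projective variety over an algebraically closed field and $D$ be a big $\Q$-Cartier $\Q$-divisor on $X$. The \emph{asymptotic multiplicity} $\mult_P\|D\|$ at a scheme-theoretic point $P$ is the infimum of $\mult_P(E)$ over all effective $E\sim_\Q D$. Suppose that $X$ is a smooth complex variety, $A$ is ample, and $P$ lies in the augmented base locus $\B_+(D)$. Then there exists $\beta>0$ such that
\begin{equation}\label{linear}
\mult_P\|D-tA\|\ge \beta t \qquad (0<t\ll 1).
\end{equation}
This estimate is a key step in the description of $\B_+(D)$ by moving Seshadri constants and by restricted volumes (\cite{Nak}, \cite[Introduction and \S 5]{ELMNP}). Its analytic counterpart is Demailly's theorem \cite{Dem} that Lelong numbers can be removed with a proportional loss of positivity. The principle behind both results makes sense on any normal variety.

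\begin{ques}\label{ques}
Let $X$ be a normal projective variety, $P$ be a point of $X$ and $A$ be an ample divisor. Does there exist $\delta>0$ such that $P$ lies outside the stable base locus $\B(E+A)$ for every effective $\Q$-Cartier $\Q$-divisor $E$ with $\mult_P(E)<\delta$?
\end{ques}

An affirmative answer implies \eqref{linear}. It also implies the conjecture of Boucksom--Broustet--Pacienza \cite[Conjecture 2.7]{BBP} that the non-nef locus equals the restricted base locus. The proofs of that conjecture for mild singularities in \cite{CdB}, \cite{Mus}, \cite{Sat} and \cite{Iwa} use a multiplier ideal or a test ideal which is trivial for divisors with small multiplicity and is globally generated after a fixed twist. In positive characteristic this method answers Question \ref{ques} at strongly $F$-regular points (Proposition \ref{F-regular}).

Several results suggest that no assumption on the singularities should be needed. Sato \cite{Sat} proved that divisors with small multiplicity do not change the test ideal of an arbitrary normal variety. Nakamaye's theorem for nef divisors holds on all projective schemes (\cite{CMM}, \cite{Bir}), and a version for big line bundles holds on all normal varieties (\cite{BCL}). Moreover, the envelope property of non-Archimedean pluripotential theory, first proved with multiplier ideals, is now known for all unibranch varieties (\cite{Wu}, \cite{FHX}). We show that nevertheless \eqref{linear} is false for normal varieties, and that no fixed power of $t$ can replace $t$.

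\begin{mainthm}[Theorem \ref{main}]
Let $k$ be an algebraically closed field of characteristic $p>0$ and $\gamma>1$ be a real number. Then there exist a normal projective threefold $X$ over $k$, a big Cartier divisor $D$ on $X$, a curve $V$ which is an irreducible component of $\B_+(D)$, and a real number $\gamma'$ with the following property. If $P$ is the generic point of $V$ and $A$ is any ample divisor, then
\[
t^{\gamma'}\le \mult_P\|D-tA\|\le t^{\gamma}
\]
for all sufficiently small rational numbers $t>0$.
\end{mainthm}

The dimension is the smallest possible (Remark \ref{dimension}). As an application, we answer Question \ref{ques} negatively. We also show that global generation of a twisted test ideal does not force a point out of the base locus.

\begin{thm}[Corollary \ref{application}]\label{intro appl}
Let $X$, $D$ and $P$ be as in the main theorem.
\begin{enumerate}
\item For every ample divisor $A$ and every $\delta>0$, there is an effective $\Q$-Cartier $\Q$-divisor $E$ with $\mult_P(E)<\delta$ and $P\in\B_-(E+A)$.
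\item Let $\D$ be an effective $\Q$-divisor such that $K_X+\D$ is $\Q$-Cartier, and $G$ be an ample Cartier divisor. Then $\tau(X,\D)\otimes\sO_X(mD-G)$ is globally generated at $P$ for all $m\gg0$, but $P\in\B(mD-G)$ for all $m>0$.
\end{enumerate}
\end{thm}

The threefold $X$ is a modification of $S\times\PP^1$ over one point, where $S$ is a surface with one singular point. We obtain this singularity from the chain of curves at infinity of the H\'enon map $(x,y)\mapsto(y,y^p-x)$, by closing the chain up to a cycle and contracting it. Over the complex numbers, this chain and its quotients are known from the work of Hubbard--Papadopol--Veselov \cite{HPV} and from the theory of Kato surfaces (\cite{DO}, see also \cite{Bac}). The construction is parallel to that of cusp singularities \cite{Hir}, and as for cusps we produce functions by Poincar\'e series.

The new point is that in characteristic $p$ the H\'enon coordinates are approximately Frobenius powers of one another, with a precision proportional to their orders of vanishing (Lemma \ref{Frobenius}). Consequently one divisorial condition on a polynomial over $S$ constrains its roots at infinitely many scales. These constraints put $V$ in the base locus, but they can be met by a number of roots which decreases geometrically from one scale to the next.

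We do not know the answer to Question \ref{ques} in characteristic zero. Our example does not contradict the conjecture of \cite{BBP}, since the multiplicities in the main theorem are positive. Nor does it decide whether the continuity theorem for restricted volumes of \cite{ELMNP} extends to normal varieties (cf.\ \cite{BCL}). It shows that the estimate used to prove that theorem does not.

\section{Preliminaries}

In this section, we fix notation and collect the known results that we use. All varieties are defined over an algebraically closed field $k$ of characteristic $p>0$.

\subsection{Base loci and asymptotic multiplicities}

Let $X$ be a normal projective variety and $G$ be a $\Q$-Cartier $\Q$-divisor on $X$. We write $|G|_\Q$ for the set of effective $\Q$-divisors $E\sim_\Q G$, and $\B(G)$ for the intersection of their supports. We put
\[
\B_+(G)\coloneqq\bigcap_A\B(G-A),\qquad \B_-(G)\coloneqq\bigcup_A\B(G+A),
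\]
where $A$ ranges over the ample $\Q$-divisors. The multiplicity $\mult_P$ of a prime divisor is its Hilbert--Samuel multiplicity at $P$, and we extend $\mult_P$ by linearity. For a point $P$ and a divisorial valuation $w$, we put
\[
\mult_P\|G\|\coloneqq\inf_{E\in|G|_\Q}\mult_P(E),\qquad w\|G\|\coloneqq\inf_{E\in|G|_\Q}w(E).
\]
Both invariants are homogeneous and subadditive in $G$.

\begin{lem}[Izumi, Rees]\label{Izumi}
If $w$ is a divisorial valuation with center $\overline{\{P\}}$, then there exists $C>0$ such that $C^{-1}w(E)\le\mult_P(E)\le Cw(E)$ for every effective $\Q$-Cartier $\Q$-divisor $E$.
\end{lem}

\begin{proof}
By Rees's degree formula \cite{Ree1}, the function $f\mapsto\mult_P(\Div f)$ on $\sO_{X,P}\setminus\{0\}$ is a positive linear combination of finitely many divisorial valuations with center $\overline{\{P\}}$. Any two such valuations are linearly comparable by Izumi's theorem \cite{Ree2}.
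\end{proof}

\subsection{Test ideals}

The following two properties of the test ideal $\tau(X,\D)$ are needed only in Section \ref{sec appl}.

\begin{prop}[{\cite[Main Theorem and Proposition 4.1]{Sat}}]\label{test}
Let $X$ be a normal projective variety of dimension $n$ and $\D$ be an effective $\Q$-divisor such that $K_X+\D$ is $\Q$-Cartier.
\begin{enumerate}
\item For each $P\in X$ there is $\delta>0$ such that $\tau(X,\D+E)_P=\tau(X,\D)_P$ whenever $E$ is effective and $\Q$-Cartier with $\mult_P(E)<\delta$.
\item If $H$ is very ample and $L$ is a Cartier divisor with $L-(K_X+\D)$ ample, then $\tau(X,\D)\otimes\sO_X(L+(n+1)H)$ is globally generated.
\end{enumerate}
\end{prop}

\subsection{Divisorial valuations on threefolds}

We need to express a valuative condition by a Cartier divisor without resolving the singularity at the generic point of a given curve.

\begin{lem}\label{model}
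Let $X_0$ be a normal projective threefold which is smooth outside an irreducible curve $V_0$. Let $v$ be a divisorial valuation whose center is a closed point $x\in V_0$, and $a>0$ be an element of its value group. Then there exist a birational morphism $\mu\colon X\to X_0$ from a normal projective variety, which is an isomorphism over $X_0\setminus\{x\}$, and an effective Cartier divisor $F$ supported in $\mu^{-1}(x)$ such that
\[
H^0(X,\mu^*L-mF)=\{f\in H^0(X_0,L)\mid v(f)\ge am\}
\]
for every Cartier divisor $L$ on $X_0$ and every integer $m\ge0$.
\end{lem}

\begin{proof}
By successively blowing up the center of $v$ and normalizing, we obtain $X_1\to X_0$ on which the center of $v$ is a divisor $F_1$ (\cite[Lemma 2.45]{KM}). Let $V_1$ be the strict transform of $V_0$. After a normalized blow-up of the scheme $F_1\cap V_1$, we may assume that $F_1\cap V_1=\emptyset$. The closure $\Sigma$ of $(\Sing X_1)\setminus V_1$ lies over $x$.

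By \cite[Theorem 1.1]{CP}, there is a proper resolution $X_2\to X_1\setminus V_1$ which is an isomorphism outside $\Sigma$. It glues with $X_1\setminus\Sigma$ to a proper modification of $X_1\setminus(V_1\cap\Sigma)$. By \cite[Corollaire 5.7.12]{RG}, this modification is dominated by the blow-up of a subscheme supported in $\Sigma$. Let $X$ be the normalized blow-up of the closure of this subscheme in $X_1$.

Write $v=c\cdot\ord_{F_2}$, where $F_2\subseteq X_2$ is a prime divisor. The divisor $(a/c)F_2$ is Cartier and lies over $F_1$. Hence its pullback extends by zero to a Cartier divisor $F$ on $X$, which has the required property.
\end{proof}

\section{A proof of the main theorem}

In this section, we construct a two-dimensional normal local ring $R$ (Proposition \ref{ring}) and prove two estimates for polynomials over $R$ (Propositions \ref{lower} and \ref{upper}). They give the two inequalities of the main theorem.

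\subsection{The curves at infinity of a H\'enon map}

Let $x_0,x_1$ be independent variables over $k$. We define $x_n\in k[x_0,x_1]$ for all $n\in\Z$ by
\begin{equation}\label{Henon}
x_{n-1}+x_{n+1}=x_n^p.
\end{equation}
Let $h$ be the automorphism of $k[x_0,x_1]$ with $h(x_n)=x_{n+1}$. We put $u_n\coloneqq1/x_n$ and $s_n\coloneqq x_{n+1}/x_n^p$, so that
\begin{equation}\label{us}
u_{n+1}=\frac{u_n^p}{s_n},\qquad u_{n-1}=\frac{u_n^p}{1-s_n}.
\end{equation}
Then $k(x_0,x_1)=k(s_n,u_n)$ is a subfield of $K_n\coloneqq k(s_n)((u_n))$. We denote the $u_n$-adic valuation of $K_n$ by $e_n$. The map $h$ extends to isomorphisms $K_n\to K_{n+1}$ of valued fields.

\begin{lem}\label{Frobenius}
For every $n\in\Z$, the following hold.
\begin{enumerate}
\item $e_n(u_j)=p^{|j-n|}$ for all $j\in\Z$.
\item $e_n\bigl(u_{n+j}-u_{n+1}^{p^{j-1}}\bigr)\ge(p+1)p^{j-1}$ for all $j\ge1$.
\end{enumerate}
\end{lem}

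\begin{proof}
Assertion (1) follows from \eqref{us} when $|j-n|\le1$, and from \eqref{Henon} by induction in general. For (2), the case $j=1$ is trivial. By \eqref{Henon}, we have $u_{i+1}-u_i^p=x_{i-1}u_i^pu_{i+1}$. For $i=n+j$, this element has value $2p^{j+1}-p^{j-1}\ge(p+1)p^j$. Since the characteristic is $p$, we have
\[
u_{n+j+1}-u_{n+1}^{p^j}=(u_{n+j+1}-u_{n+j}^p)+\bigl(u_{n+j}-u_{n+1}^{p^{j-1}}\bigr)^p,
\]
and (2) follows by induction.
\end{proof}

We consider the normal toric rings
\begin{align*}
A_n&\coloneqq k[\,x_n^iu_{n+1}\mid 0\le i\le p\,],\\
B_n&\coloneqq k[\,u_n^au_{n+1}^b\mid a,b\in\Z,\ a+pb\ge0,\ pa+b\ge0\,].
\end{align*}
The center of $e_n$ on $\Spec A_n$ is the line $\Spec k[s_n^{-1}]$, which is the zero set of $u_{n+1}$. Let $\fA_n$ be the formal completion of $\Spec A_n$ along this line, with the point $s_n=1$ removed. The centers of $e_n$ and $e_{n+1}$ on $\Spec B_n$ are the two boundary lines $\Spec k[s_n]$ and $\Spec k[1-s_{n+1}]$. Let $\fB_n$ be the formal completion of $\Spec B_n$ along their union, with the points $s_n=1$ and $s_{n+1}=0$ removed.

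By \eqref{us}, we have
\[
A_n[s_n]=B_n[s_n^{-1}]=k[s_n^{\pm1},u_n],\quad B_{n-1}[(1-s_n)^{-1}]=k[(1-s_n)^{\pm1},u_n].
\]
Therefore each of $\fA_n$, $\fB_n$ and $\fB_{n-1}$ contains
\[
\fC_n\coloneqq\Spf k[s_n,s_n^{-1},(1-s_n)^{-1}][[u_n]]
\]
as an open formal subscheme. Gluing along the $\fC_n$, we obtain a locally Noetherian formal scheme $\fY$ on which $h$ acts. Its reduction is an infinite chain of projective lines $\Gamma_n$ with coordinates $s_n$. The line $\Gamma_n$ meets $\Gamma_{n+1}$ at $s_n=0$ and $\Gamma_{n-1}$ at $s_n=1$, and its point $s_n=\infty$ lies in $\fA_n$.

The coordinate ring of each chart $\fA_n$ or $\fB_n$ is the completion of an excellent normal ring along a connected closed subset. Hence it is a normal domain. The restriction maps to the $\fC_n$ are flat, and therefore injective.

\begin{lem}\label{charts}
With the above notation, the following hold.
\begin{enumerate}
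\item The elements $u_{n+1}^{p+1}$ on $\fA_n$ and $(u_nu_{n+1})^p$ on $\fB_n$ generate an invertible ideal of definition $\sI\subseteq\sO_\fY$. It has order $p(p+1)$ along each $\Gamma_n$, and $\deg(\sI|_{\Gamma_n})=p-1$.
\item The function $u_j$ is regular on every chart other than $\fA_j$.
\end{enumerate}
\end{lem}

\begin{proof}
By \eqref{us}, we have
\[
u_n^{p(p+1)}=s_n^p\,(u_nu_{n+1})^p=(1-s_n)^p\,(u_{n-1}u_n)^p=s_n^{p+1}\,u_{n+1}^{p+1}.
\]
Thus the ideals glue. The rational section $u_n^{p(p+1)}$ of $\sI|_{\Gamma_n}$ has zeros of order $p$ at $0$ and $1$ and a pole of order $p+1$ at $\infty$. This proves (1).

On $\fA_n$ and on $\fB_n$, the function $u_{n+1}$ is regular and topologically nilpotent, and $s_{n+1}=1-x_nu_{n+1}^p$ is a unit. If $u_i$ and $s_i$ have these properties, then so do $u_{i+1}=u_i^p/s_i$ and $s_{i+1}=1-u_i^{p^2-1}/s_i^p$. This proves (2) on these charts for $j>n$. Since $u_{n-1}/u_{n+1}$ is a unit on $\fA_n$, the construction is symmetric under $x_i\mapsto x_{-i}$, which gives the remaining cases.
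\end{proof}

For integers $a<b$, let $\fY_{a,b}$ be the union of the charts $\fB_n$ with $a\le n<b$ and $\fA_n$ with $a<n<b$. Both $u_a$ and $u_b$ are regular on $\fY_{a,b}$.

\begin{lem}\label{concave}
If $g$ is a non-zero regular function on $\fY_{0,l}$, then
\[
p^ne_n(g)\ge(1-p^{2n-2l})\,e_0(g)\qquad(0\le n\le l).
\]
\end{lem}

\begin{proof}
Put $a_n\coloneqq e_n(g)$. These numbers are finite because the restriction maps are injective. Fix $0<n<l$, and let $\bar g\in k(s_n)$ be the residue of $g/u_n^{a_n}$. It has no poles outside $\{0,1,\infty\}$. The monomial
\[
u_n^{pa_{n+1}-a_n}u_{n+1}^{pa_n-a_{n+1}}=u_n^{(p^2-1)a_n}s_n^{a_{n+1}-pa_n}
\]
has the same orders as $g^{p^2-1}$ along $\Gamma_n$ and $\Gamma_{n+1}$. By normality, it divides $g^{p^2-1}$ on $\fB_n$. The same argument applies on $\fB_{n-1}$, and similarly $u_{n+1}^{a_n}=u_n^{pa_n}s_n^{-a_n}$ divides $g^p$ on $\fA_n$. Hence
\[
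\ord_0\bar g\ge\frac{a_{n+1}-pa_n}{p^2-1},\qquad
\ord_1\bar g\ge\frac{a_{n-1}-pa_n}{p^2-1},\qquad
\ord_\infty\bar g\ge\frac{a_n}{p}.
\]
The sum of the three orders is at most zero, so $p(a_{n-1}+a_{n+1})\le(p^2+1)a_n$. For $b_n\coloneqq p^na_n$, this reads $b_{n+1}-b_n\le p^2(b_n-b_{n-1})$. In other words, $b_n$ is a concave function of $p^{2n}$. Since $b_l\ge0$, we obtain $b_n\ge b_0(p^{2l}-p^{2n})/(p^{2l}-1)$, which implies the assertion.
\end{proof}

\subsection{A surface singularity}

Fix an integer $r\ge3$. Let $\fZ$ be the quotient of $\fY$ by $h^r$. It is obtained by gluing $\fA_n$ and $\fB_n$ for $0\le n<r$, with $\fC_r$ identified with $\fC_0$ by $h^r$. Its reduction is a cycle of $r$ projective lines. The ideal $\sI$ descends to $\fZ$. We put
\[
R\coloneqq H^0(\fZ,\sO_\fZ)=H^0(\fY,\sO_\fY)^{h^r}\subseteq K_0,\qquad e\coloneqq e_0.
\]

\begin{prop}\label{ring}
With the above notation, the following hold.
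\begin{enumerate}
\item The map $R\to H^0(\fZ,\sO_\fZ/\sI^m)$ is surjective for all $m\gg0$.
\item $(R,\m)$ is a two-dimensional complete Noetherian normal local domain with residue field $k$, and $e(\m)\ge1$.
\item The residue field of $e$ on the fraction field of $R$ is transcendental over $k$.
\end{enumerate}
\end{prop}

\begin{proof}
By Lemma \ref{charts} (1), $\sI/\sI^2$ is an ample line bundle on the connected proper one-dimensional scheme defined by $\sI$. Thus $H^1(\sI^m/\sI^{m+1})=0$ for $m\gg0$, and (1) follows by successive lifting.

Put $R_m\coloneqq H^0(\fZ,\sI^m)$. The ring $R$ is complete for this filtration, and $R/R_1$ is an Artinian local ring with residue field $k$. By (1), $\bigoplus R_m/R_{m+1}$ has finite codimension in the section ring $\bigoplus H^0(\sI^m/\sI^{m+1})$, so it is a finitely generated $k$-algebra. Lifting its generators, we see that $R$ is a quotient of a power series ring over $k$, and that $\{R_m\}$ is linearly equivalent to the $\m$-adic filtration. The length of $R/R_m$ grows quadratically, so $\dim R=2$. An element of $\m$ vanishes on the reduction of $\fZ$, so $e(\m)\ge1$. A fraction which is integral over $R$ is regular on every chart, and hence belongs to $R$. This proves (2).

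For $m\gg0$, the line bundle $\sI^m/\sI^{m+1}$ is very ample and its sections lift to $R$. The ratio of two suitable lifts is non-constant on $\Gamma_0$, which proves (3).
\end{proof}

\subsection{Polynomials over the singularity}

Let $z$ be a new variable, on which $h$ acts trivially.

\begin{defn}\label{vw}
We define valuations $v_n$ on $K_n(z)$ and $w$ on $K_0(z)$ by
\begin{align*}
v_n\Bigl(\sum_jc_j(z-u_{n+1})^j\Bigr)&\coloneqq\min_j\{e_n(c_j)+(p+1)j\},\\
w\Bigl(\sum_if_iz^i\Bigr)&\coloneqq\min_ie(f_i).
\end{align*}
We put $v\coloneqq v_0$. Note that $v_n(z)=p$ and $v_{n+1}\circ h=v_n$.
\end{defn}

The polynomial $z^m$ satisfies $v(z^m)=pm$ and $w(z^m)=0$. We study how large $w(f)$ must be if $f\in R[z]$ satisfies $v(f)\ge pm$ and has degree slightly less than $m$.

\begin{prop}\label{lower}
Let $m>0$ and let $f\in R[z]$ be a non-zero polynomial with $v(f)\ge pm$. Then, for every integer $N\ge0$, we have
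\[
m-\deg f\le2^{-N}m+p^{rN-1}w(f).
\]
\end{prop}

\begin{proof}
We extend $e$ to an algebraic closure of $K_0$. Let $\beta_1,\dots,\beta_d$ be those roots of $f=\sum f_iz^i$ which have positive value, counted with multiplicity. If $e(\alpha)>0$, then factoring $f$ gives
\begin{equation}\label{roots}
e(f(\alpha))=w(f)+\sum_{i=1}^de(\alpha-\beta_i).
\end{equation}
For $j\ge0$, we put
\[
\theta_j\coloneqq p^{1-rj},\quad
\nu_j\coloneqq\#\{i\mid e(\beta_i)=\theta_j\},\quad
T_j\coloneqq m-\sum_{i=1}^d\min\Bigl\{\frac{e(\beta_i)}{\theta_j},1\Bigr\}.
\]

\begin{cl}
We have $T_j\le w(f)/\theta_j+\nu_j/p$ for all $j\ge1$.
\end{cl}

We first deduce the proposition from the claim. By definition, $T_{j-1}-T_j\ge(1-p^{-r})\nu_j\ge\nu_j/p$. Hence the claim gives $2T_j\le T_{j-1}+w(f)/\theta_j$. Since $T_0\le m$, induction shows that $T_N\le2^{-N}m+w(f)/\theta_N$. It remains to note that $T_N\ge m-\deg f$.

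To prove the claim, put $n\coloneqq rj$. For $l>n$ and $\kappa\in k$, we put $Q\coloneqq p^l$ and consider the regular function
\[
g\coloneqq\sum_if_i^Q\,(u_l^p+\kappa^Qu_l^{p+1})^i
\]
on $\fY_{0,l}$. In $K_0$ we have $g=f(\alpha)^Q$, where $\alpha\coloneqq\zeta^p+\kappa\zeta^{p+1}$ and $\zeta\coloneqq u_l^{1/Q}$. By Lemma \ref{Frobenius}, we have $e(\zeta)=1$ and $e(\zeta^p-u_1)\ge p+1$. Thus $e(\alpha-u_1)\ge p+1$, and the definition of $v$ gives
\begin{equation}\label{at 0}
e_0(g)\ge Q\,v(f)\ge Qpm.
\end{equation}

Since $h^{-n}$ fixes every $f_i$, we have $e_n(g)=Q\,e(f(\alpha'))$, where $\alpha'\coloneqq\zeta'^p+\kappa\zeta'^{p+1}$ and $\zeta'\coloneqq u_{l-n}^{1/Q}$. Here $e(\zeta')=\theta_j/p$ and $e(\alpha')=\theta_j$. For each $i$, at most one value of $\kappa$ satisfies $e(\alpha'-\beta_i)>(1+1/p)\theta_j$. We choose $\kappa$ different from all these values. If $e(\beta_i)\ne\theta_j$, then $e(\alpha'-\beta_i)=\min\{e(\beta_i),\theta_j\}$. Therefore \eqref{roots} gives
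\begin{equation}\label{at n}
e_n(g)/Q\le w(f)+(m-T_j)\theta_j+\nu_j\theta_j/p.
\end{equation}
In particular $g\ne0$. By Lemma \ref{concave} and \eqref{at 0}, the left-hand side of \eqref{at n} is at least $(1-p^{2n-2l})m\theta_j$. Letting $l\to\infty$, we obtain the claim.
\end{proof}

\begin{prop}\label{upper}
For every integer $N\ge1$, there exist an integer $m>0$ divisible by $(p+1)^N$ and a polynomial $f\in R[z]$ such that
\[
\deg f\le\Bigl(1-\frac1{(p+1)^N}\Bigr)m,\quad v(f)\ge pm,\quad
w(f)\le\frac{p(p^r+1)}{(p^r(p+1))^{N/2}}\,m.
\]
\end{prop}

\begin{proof}
Put $M\coloneqq(p+1)^N$ and $b\coloneqq p^{rN}M$. We choose $l$ so large that $p^{l-1}\ge(p+1)b$ and that Proposition \ref{ring} (1) holds for $m\coloneqq p^{l-1}b$. Put $q\coloneqq p^{l+rN-1}$, so that $m=qM$. For $1\le j\le N$, we put $c_j\coloneqq p(p+1)^{N-j}$ and
\[
\psi_j\coloneqq\bigl(z^{p^{l+rj-1}}-u_l\bigr)^{p^{r(N-j)}}=z^q-u_l^{p^{r(N-j)}}.
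\]
The integers $c_j$ satisfy
\begin{equation}\label{cj}
\sum_{j=1}^Nc_j=M-1,\qquad p\sum_{j<i}c_j+(p+1)c_i=pM\quad(1\le i\le N).
\end{equation}
We consider the polynomial
\[
\Phi\coloneqq u_l\,u_{-l}^b\prod_{j=1}^N\psi_j^{c_j}.
\]
It has degree $q(M-1)=(1-1/M)m$ and leading coefficient $u_lu_{-l}^b$. All its coefficients are regular on $\fY_{-l,l}$ and divisible by $u_lu_{-l}$.

\begin{cl}
If $n=-ri$ for an integer $i$ and $|n|<l$, then $v_n(\Phi)\ge pm$.
\end{cl}

By Lemma \ref{Frobenius} (1), we have $e_n(u_l)=p^{l+ri}$ and $e_n(u_{-l})=p^{l-ri}$. Hence all factors of $\Phi$ have non-negative value, and $v_n(\psi_j)\ge pq$ for $j<i$. By Lemma \ref{Frobenius} (2) and the equality $v_n(z-u_{n+1})=p+1$, we also have
\[
v_n\bigl(z^{p^{l+ri-1}}-u_l\bigr)\ge(p+1)p^{l+ri-1}.
\]
If $1\le i\le N$, it follows that $v_n(\psi_i)\ge(p+1)q$, and \eqref{cj} gives $v_n(\Phi)\ge pqM=pm$. If $i\le0$, then $v_n(\Phi)\ge e_n(u_{-l}^b)\ge p^lb=pm$. If $i>N$, then $e_n(u_l)\ge pq$, so that $v_n(\Phi)\ge pq+pq(M-1)=pm$. This proves the claim.

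We now form a Poincar\'e series. For $|n|\in\{l-1,l\}$, we have $e_n(u_lu_{-l})\ge p^{2l-1}\ge p(p+1)m$. By normality, the coefficients of $\Phi$ lie in $\sI^m$ on the two end charts $\fB_{-l}$ and $\fB_{l-1}$. Hence their classes modulo $\sI^m$ extend by zero to sections of $\sO_\fY/\sI^m$ supported on finitely many $\Gamma_n$. The sum of all translates of such a section under the powers of $h^r$ is locally finite, and defines a section of $\sO_\fZ/\sI^m$. Lifting these sums to $R$, we obtain $f\in R[z]$ of degree at most $(1-1/M)m$ such that
\[
f\equiv\sum_{n\in r\Z,\ |n|<l}h^{-n}(\Phi)\pmod{u_0^{p(p+1)m}}
\]
on $\fC_0$. Since $v(h^{-n}\Phi)=v_n(\Phi)$, the claim shows that $v(f)\ge pm$.

Finally, for $n=-ri$, the leading coefficient of $h^{-n}(\Phi)$ has $e$-value $p^l(p^{ri}+bp^{-ri})$. These values are pairwise distinct because $b$ is not a power of $p$. The value for $i=0$ is at most $2pm<p(p+1)m$. Therefore their minimum is the value of a coefficient of $f$. Taking $i$ with $p^{ri}\le\sqrt b<p^{r(i+1)}$, we obtain
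\[
w(f)\le p^l(1+p^r)\sqrt b=p(p^r+1)\,b^{-1/2}m.\qedhere
\]
\end{proof}

\subsection{A proof of the main theorem}

By Proposition \ref{ring} (2), the ring $R$ has an isolated singularity. Artin's algebraization theorem \cite[Theorem 3.8]{Art} therefore shows that $R$ is the completed local ring of an algebraic surface at a closed point. By compactifying this surface and resolving its other singularities, we arrive at the following situation.

\begin{setup}\label{setup}
Let $S$ be a normal projective surface with a closed point $o$ such that $\widehat{\sO}_{S,o}=R$ and $S\setminus\{o\}$ is smooth. We put $X_0\coloneqq S\times\PP^1$, where $z$ is the coordinate of $\PP^1$, and
\[
V_0\coloneqq\{o\}\times\PP^1,\qquad x\coloneqq(o,0).
\]
We regard the function field $k(S)(z)$ of $X_0$ as a subfield of $K_0(z)$.
\end{setup}

\begin{lem}\label{divisorial}
The restrictions of $v$ and $w$ to $k(S)(z)$ are divisorial valuations, with centers $x$ and $V_0$ respectively.
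\end{lem}

\begin{proof}
The assertion on the centers follows from $e(\m)\ge1$ and Definition \ref{vw}. Let $K'$ be the closure of $k(S)$ in $K_0$. It contains $R$. By Proposition \ref{ring} (3), the extension $K_0/K'$ of complete discretely valued fields has finite residue degree, so it is finite. On $K_0(z)$, the residue fields of $v$ and $w$ have transcendence degree two over $k$. The same is then true on $K'(z)$, and on its dense subfield $k(S)(z)$. Hence $v$ and $w$ are divisorial by \cite[Lemma 2.45]{KM}.
\end{proof}

Let $\mu\colon X\to X_0$ and $F$ be as in Lemma \ref{model} for the valuation $v$ and $a=v(z)=p$. Let $V\subseteq X$ be the strict transform of $V_0$ and $P$ be its generic point. We fix a very ample divisor $H$ on $S$ whose support does not contain $o$. Let $H_1$ and $H_2$ be the pullbacks to $X$ of $H$ and of the point $\infty\in\PP^1$. We define
\[
D\coloneqq(p+1)H_1+H_2-F.
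\]

\begin{thm}[Main Theorem]\label{main}
The divisor $D$ is big, and $V$ is an irreducible component of $\B_+(D)$. Put
\[
\gamma_r\coloneqq\frac12+\frac{r\log p}{2\log(p+1)},\qquad\gamma'_r\coloneqq1+r\log_2p.
\]
For every ample divisor $A$ on $X$, there exists $C>0$ such that
\[
C^{-1}t^{\gamma'_r}\le\mult_P\|D-tA\|\le Ct^{\gamma_r}
\]
for all sufficiently small rational numbers $t>0$.
\end{thm}

Note that $\gamma_r>1$ and that $\gamma_r\to\infty$ as $r\to\infty$. The statement in the introduction follows by choosing $r$ with $\gamma_r>\gamma$ and then any $\gamma'>\gamma'_r$.

\begin{proof}
By Lemma \ref{Izumi}, we may replace $\mult_P$ by $w$. Put $H_0\coloneqq H_1+H_2$ and $\sigma(t)\coloneqq w\|D-tH_0\|$. Since $H_0$ is free, $\sigma$ is non-decreasing. By Lemma \ref{model}, the sections of $jH_1+dH_2-mF$ are the polynomials
\[
f=\sum_{i\le d}f_iz^i\quad\text{with}\quad f_i\in H^0(S,jH)\subseteq R\quad\text{and}\quad v(f)\ge pm.
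\]
The value of $w$ on the corresponding divisor is $w(f)$.

We first bound $\sigma$ from below. Let $0<t<1$, and take $N$ with $2^{-N}\le t/2<2^{1-N}$. A non-zero section $f$ of $m(D-tH_0)$ has degree at most $(1-t)m$. By Proposition \ref{lower}, we have $w(f)/m\ge(t/2)p^{1-rN}$. Hence
\begin{equation}\label{sigma lower}
\sigma(t)\ge(t/4)^{\gamma'_r}.
\end{equation}

Next we bound $\sigma$ from above. Put $t_N\coloneqq(p+1)^{-N}$, and take $m$ and $f$ as in Proposition \ref{upper}. Then $w(f)\le p(p^r+1)t_N^{\gamma_r}m$, which is at most $pm$ if $N$ is large. Since $H$ is very ample, the map $H^0(S,pmH)\to R/\m^{pm+1}$ is surjective. Changing the coefficients of $f$ by elements of $\m^{pm+1}$ affects neither $w(f)$ nor the inequality $v(f)\ge pm$. We may therefore assume that $f$ is a section of
\[
m\bigl(pH_1+(1-t_N)H_2-F\bigr)=m\bigl(D-t_NH_0-(1-t_N)H_1\bigr).
\]
As $H_1$ is free, we obtain $\sigma(t_N)\le p(p^r+1)t_N^{\gamma_r}$. By monotonicity,
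\begin{equation}\label{sigma upper}
\sigma(t)\le p(p^r+1)\bigl((p+1)t\bigr)^{\gamma_r}\qquad(0<t\ll1).
\end{equation}

Let $A$ be an ample Cartier divisor. The divisor $H_0$ is the pullback of an ample divisor on $X_0$, and $\mu$ is an isomorphism outside $x$. Hence there is an integer $c>0$ such that $\Bs|cH_0-A|\subseteq\mu^{-1}(x)$ and $cA-H_0$ is ample. By subadditivity,
\[
\sigma(t/c)\le w\|D-tA\|\le\sigma(ct).
\]
Together with \eqref{sigma lower} and \eqref{sigma upper}, this proves the two inequalities.

The lower bound shows that $V\subseteq\B(D-tA)$ for all small $t>0$, so $V\subseteq\B_+(D)$. On the other hand, the elements of $H^0(S,pH)\cap\m^p$ have $v$-value at least $p$, and $o$ is their only common zero. Thus $\Bs|pH_1-F|\subseteq\mu^{-1}(V_0)$. From
\[
D-\tfrac1cA=\tfrac1c(cH_0-A)+(pH_1-F),
\]
we conclude that $D$ is big and $\B_+(D)\subseteq V\cup\mu^{-1}(x)$. Therefore $V$ is an irreducible component of $\B_+(D)$.
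\end{proof}

\section{Application to stability of base loci}\label{sec appl}

In this section, we compare the answers to Question \ref{ques} at strongly $F$-regular points and at arbitrary normal points.

\subsection{Strongly $F$-regular points}

The next statement is implicit in \cite{Sat}.

\begin{prop}\label{F-regular}
Let $(X,\D)$ be as in Proposition \ref{test} and $P$ be a point with $\tau(X,\D)_P=\sO_{X,P}$. Then Question \ref{ques} has an affirmative answer at $P$. Moreover, \eqref{linear} holds for every big $D$ with $P\in\B_+(D)$.
\end{prop}

\begin{proof}
Let $\delta$ and $H$ be as in Proposition \ref{test}. The classes of Cartier divisors form a lattice in $\mathrm{N}^1(X)_\R$. Hence there is an integer $c>0$ such that for every $\Q$-Cartier $\Q$-divisor $E$, we can find a Cartier divisor $L$ for which
\[
L-(K_X+\D+E)\quad\text{and}\quad E+cA-L-(n+1)H
\]
are both ample. If $E\ge0$ and $\mult_P(E)<\delta$, then Proposition \ref{test} (1), together with (2) applied to $\D+E$, shows that $L+(n+1)H$ is free at $P$. Thus $P\notin\B(E+cA)$, and the constant $\delta/c$ answers Question \ref{ques}.

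If $\mult_P\|D-tA\|<\delta t/(2c)$, we apply this to a suitable $E\in|(2/t)(D-tA)|_\Q$. We obtain $P\notin\B(D-(t/2)A)$, so $P\notin\B_+(D)$.
\end{proof}

\begin{rem}\label{dimension}
The augmented base locus has no isolated points, by Zariski's theorem (see the proof of \cite[Proposition 1.1]{ELMNP}). On a normal surface, the generic point of each of its components is therefore a regular point, and Proposition \ref{F-regular} applies. Thus there is no example as in the main theorem in dimension two. Examples in every dimension $n>3$ are obtained by taking the product with $(\PP^{n-3},\sO(1))$.
\end{rem}

\subsection{Normal points}

\begin{cor}[Theorem \ref{intro appl}]\label{application}
Let $X$, $D$ and $P$ be as in Theorem \ref{main}.
\begin{enumerate}
\item For every ample divisor $A$ and every $\delta>0$, there is an effective $\Q$-Cartier $\Q$-divisor $E$ with $\mult_P(E)<\delta$ and $P\in\B_-(E+A)$.
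\item Let $\D$ be an effective $\Q$-divisor such that $K_X+\D$ is $\Q$-Cartier, and $G$ be an ample Cartier divisor. Then $\tau(X,\D)\otimes\sO_X(mD-G)$ is globally generated at $P$ for all $m\gg0$, but $P\in\B(mD-G)$ for all $m>0$.
\end{enumerate}
\end{cor}

\begin{proof}
Let $A'$ be any ample divisor. By Theorem \ref{main}, we have
\begin{equation}\label{limit}
\mult_P\|mD-A'\|\le Cm^{1-\gamma_r}\longrightarrow0\qquad(m\to\infty).
\end{equation}
Since $P\in\B_+(D)$, we also have $P\in\B(mD-\epsilon A')$ for all $m>0$ and all rational $\epsilon>0$.

For (1), we take $m\gg0$ and $E\in|mD-2A|_\Q$ with $\mult_P(E)<\delta$. Then $P\in\B(mD-\frac12A)\subseteq\B_-(E+A)$.

For (2), it remains to prove the global generation. Let $H'$ be a very ample divisor on $X$, and take an ample divisor $A'$ such that $A'-G-4H'-(K_X+\D)$ is ample. By \eqref{limit} and Proposition \ref{test} (1), for every $m\gg0$ there is $E\in|mD-A'|_\Q$ with $\tau(X,\D+E)_P=\tau(X,\D)_P$. We apply Proposition \ref{test} (2) to $\D+E$ and $L=mD-G-4H'$. It shows that the subsheaf $\tau(X,\D+E)\otimes\sO_X(mD-G)$ of $\tau(X,\D)\otimes\sO_X(mD-G)$ is globally generated. The two sheaves agree at $P$, which completes the proof.
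\end{proof}

\end{document}
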